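\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{OPT_{on}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cube}{\{0,1\}^R}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\NP}{\mathsf{NP}}

\title{A $5/6$ Barrier for Philosopher Inequalities in Online Bayesian Matching,\\ via Hypercube Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{philosopher inequality} is a polynomial-time approximation of the optimal online algorithm. For online stochastic bipartite matching, a sequence of papers has raised the achievable ratio from $0.51$ to $0.678$. The published hardness results only exclude an unspecified constant close to one.

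We prove that it is $\NP$-hard to approximate the optimal online algorithm within any factor above $5/6$, even for Bernoulli arrivals with two distinct edge weights. Our reduction starts from Unique Games, whose $\NP$-hardness was recently established. The bound already holds when every arrival but the last is deterministic and the last has at most two neighbors. For these instances we give a matching semidefinite programming algorithm, so their approximation threshold is exactly $5/6$. This is strictly above the ratio $2\sqrt2-2\approx0.828$ at which the standard linear relaxation stops. We also obtain hardness factors of $12/13$ for i.i.d.\ arrivals, $0.964$ for unweighted graphs, and $4/5$ for edge arrivals.

All four hardness results rest on one gadget, in which online nodes are adjacent to Hamming balls of radius one. Such nodes can be matched onto any half-cube, but any matched set without an influential coordinate must be spread evenly over the cube.
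\end{abstract}

\section{Introduction}

In \emph{online stochastic bipartite matching}, a set of offline nodes is known from the start, and online nodes appear one by one. Each online node draws its edge weights from its own known distribution, independently of the others. It must then be matched to a free offline node, or rejected, before the next one appears. The goal is a matching of large expected weight. The problem models the sale of items to unit-demand buyers who will not wait.

Against a prophet who sees all arrivals in advance, the best possible ratio is $1/2$ \cite{KS78,FGL15}. This loss is due to missing information. To isolate the loss due to limited computation, Papadimitriou, Pollner, Saberi and Wajc \cite{PPSW21} proposed comparing with the best \emph{online} algorithm, whose running time is unrestricted. Braverman, Derakhshan, Pollner, Saberi and Wajc \cite{BDPSW25} named this benchmark the \emph{philosopher}. The achievable ratio has risen from $0.51$ \cite{PPSW21} through $0.526$ \cite{SW21}, $1-1/e$ \cite{BDL22} and $0.652$ \cite{NSW25} to $0.678$ \cite{BDPSW25}.

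Much less is known about where this progress must stop. Approximating the philosopher within some constant is $\mathsf{PSPACE}$-hard \cite{PPSW21}, even in unweighted graphs \cite{BDPSW25}, and Teng and Yang \cite{TY26} recently proved $\mathsf{APX}$-hardness for i.i.d.\ arrivals. None of these results specifies its constant. Explicit barriers are known for particular linear programs \cite{PPSW21,PSW25}. For example, Pollner, Saberi and Wikum \cite{PSW25} round the natural relaxation of the \emph{two-stage} problem with ratio $2\sqrt2-2$, show that this equals its integrality gap, and suggest stronger relaxations as the way forward. This leaves open whether a good enough relaxation could bring us close to the philosopher.

\subsection{Our Contributions}

Our main result is that no polynomial-time algorithm comes close. We call a class of instances \emph{$\alpha$-hard} if approximating the philosopher's value on it within $\alpha+\delta$ is $\NP$-hard for every constant $\delta>0$.

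\begin{thm}\label{thm:main}
(See Section~\ref{sec:edge}.) Edge-weighted online stochastic bipartite matching is $5/6$-hard, even for Bernoulli arrivals with two distinct edge weights.
\end{thm}

Hence, unless $\NP\subseteq\mathsf{BPP}$, no polynomial-time online algorithm or mechanism obtains more than $5/6$ of the philosopher's welfare. The hardness needs very little uncertainty. In a \emph{single-probe} instance, all online nodes but the last are deterministic, and the last has at most two neighbors in every realization. For these instances we determine the best philosopher inequality exactly.

\begin{thm}\label{thm:tight}
(See Sections~\ref{sec:edge} and~\ref{sec:algo}.) Single-probe instances are $5/6$-hard. For every constant $\delta>0$, they admit a randomized polynomial-time $(5/6-\delta)$-approximate online algorithm.
\end{thm}

Single-probe instances are two-stage instances. Together with \cite{PSW25}, Theorem~\ref{thm:tight} therefore places the threshold of edge-weighted two-stage matching between $2\sqrt2-2>0.828$ and $5/6<0.834$. Stronger relaxations do help on single-probe instances, where the linear relaxation already has gap $2\sqrt2-2$ (Example~\ref{ex:gap}). But they can gain at most $0.005$.

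The same gadget gives explicit constants for three other standard models.

\begin{thm}\label{thm:others}
(See Section~\ref{sec:others} and Appendix~\ref{app:edges}.) Online stochastic bipartite matching is
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $12/13$-hard for edge-weighted graphs with i.i.d.\ arrivals;
\item $0.964$-hard for unweighted (and so for vertex-weighted) graphs with Bernoulli arrivals;
\item $4/5$-hard for edge-weighted graphs with Bernoulli edge arrivals.
\end{enumerate}
\end{thm}

Our reductions start from Unique Games. Its $\NP$-hardness was conjectured by Khot \cite{Kho02} and is proved in a recent preprint \cite{OAI26}, which we use as a black box. Without that preprint, our hardness results hold under the Unique Games Conjecture. We do not give a $5/6$-approximation for general instances, and we do not know whether one exists.

\subsection{Further Related Work}

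The earlier reductions \cite{PPSW21,BDPSW25,TY26} let some arrivals encode an assignment and let other arrivals test it. We keep this outline and change the encoding. Our test is the noisy antipodal long-code test of Khot, Kindler, Mossel and O'Donnell \cite{KKMO07}, and Lemma~\ref{lem:decode} is their decoding argument. Tests that examine a whole neighborhood of a point appear in work on vertex cover \cite{BK09} and vertex expansion \cite{LRV13}. The idea of forcing an algorithm to use a symmetric solution is familiar from submodular maximization \cite{Von13,DV12}. Our contribution is to make the matching constraint enforce this symmetry.

Philosopher inequalities have also been studied for edge arrivals, where a $1/2$-approximation is given in \cite{BDL22}, for matroids \cite{DP24}, and for combinatorial auctions \cite{STW25}. The i.i.d.\ model is due to \cite{FMMM09}.

\section{Preliminaries and Technical Overview}\label{sec:prelims}

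\paragraph{Problem definition.}
There are $n$ offline nodes and $T$ online nodes. At time $t$, an online node draws a \emph{type}, which specifies its edge weights, from a known distribution $\mathcal D_t$. The draws are independent. In the \emph{Bernoulli} case, each online node either arrives with one known type or does not arrive. In the \emph{i.i.d.}\ case, all $\mathcal D_t$ are equal. We write $\opt$ for the largest expected matching weight of an online algorithm.

To prove $\alpha$-hardness, we show for every $\delta>0$ that it is $\NP$-hard to distinguish $\opt\ge W$ from $\opt\le(\alpha+\delta)W$, for a given $W\ge1$. Our instances have polynomially bounded weights, so the value of a polynomial-time online algorithm can be estimated by simulation. An algorithm with a constant ratio above $\alpha$ would thus give $\NP\subseteq\mathsf{BPP}$.

\paragraph{Unique Games.}
An instance $\calU$ consists of a bipartite multigraph $(U,V,E)$ without isolated vertices and a permutation $\pi_e$ of $[R]$ for each edge $e$. A labeling $\ell:U\cup V\to[R]$ satisfies $e=(u,v)$ if $\ell(v)=\pi_e(\ell(u))$. Let $\val(\calU)$ be the largest fraction of edges that one labeling satisfies. We use the following standard form of the hardness statement; see \cite{KR08} for conversions between its forms.

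\begin{prop}[\cite{Kho02,OAI26}]\label{prop:ug}
For every $\eta>0$ there is an $R$ for which it is $\NP$-hard to distinguish $\val(\calU)\ge1-\eta$ from $\val(\calU)\le\eta$.
\end{prop}

We call these the \emph{yes case} and the \emph{no case}.

\paragraph{Functions on the cube.}
Expectations, norms and inner products on $\cube$ use the uniform measure. We write $\bar z$ for the complement of $z$. For a permutation $\pi$, we define $z^\pi$ by $(z^\pi)_{\pi(r)}=z_r$. For $\rho\in(0,1)$, a \emph{$\rho$-noisy copy} $y$ of $z$ flips each bit independently with probability $(1-\rho)/2$. Let
\[
T_\rho f(z):=\E[f(y)],\qquad D_rf(z):=f(z\oplus e_r)-f(z),\qquad I_r(f):=\|D_rf\|_2^2 .
\]
The quantity $I_r(f)$ is the \emph{influence} of coordinate $r$. We need the following facts.

\begin{prop}[see \cite{ODo14}]\label{prop:cube}
Let $\rho\in(0,1)$, $B:=4/(1-\rho^2)$ and $s:=1+\rho^{-2}>2$.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
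\item\label{P:basic} $T_\rho$ is self-adjoint, preserves means, and commutes with $D_r$ and with permutations of coordinates.
\item\label{P:total} \textbf{Total influence:} if $f$ takes values in $[0,1]$, then $\sum_rI_r(T_\rho f)\le B$.
\item\label{P:hyper} \textbf{Hypercontractivity:} $\|T_\rho f\|_s\le\|f\|_2$ for every real-valued $f$.
\end{enumerate}
\end{prop}

\subsection{Technical overview}

Our basic instance has $n/2$ deterministic online nodes with edges of weight $1$, which we call \emph{fillers}. They are followed by one \emph{probe}, which has edges of weight $n$ to a random pair of offline nodes. If the fillers use the set $S$, the algorithm earns $|S|+n(1-\beta(S))$, where $\beta(S)$ is the probability that both neighbors of the probe lie in $S$.

Identify the offline nodes with points of the cube, and let the probe's neighbors be nearly antipodal. A half-cube $\{z:z_r=1\}$ almost never contains both, so it earns about $3n/2$. A random half of the nodes earns $n/2+3n/4=5n/4$. To obtain the ratio $5/6$, we must show that sets without influential coordinates do no better than this.

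The obstacle is the majority set. It has no influential coordinate, yet it separates nearly antipodal pairs almost perfectly. Such sets are the reason that hyperplane rounding works well for Max-Cut \cite{GW95}. If each filler simply chooses between two private neighbors, as in the earlier reductions, the algorithm can use them too.

\paragraph{Hypercube fillers.}
We instead spread the fillers evenly over the cube, and join each to the Hamming ball of radius one around it. Every half-cube can still be matched, because each filler can move along coordinate $r$. The majority set cannot, because most fillers outside it are far from its boundary.

\paragraph{The flattening bound.}
More generally, a smooth function without influential coordinates hardly changes when each filler moves by one step, even if each filler chooses its own direction. We deduce that the smoothed density of the matched set almost never exceeds the density of the fillers, which is $1/2$ (Lemma~\ref{lem:flat}). If $P$ and $P'$ are the smoothed densities at two antipodal points, the algorithm earns $n$ times the average of
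\[
\frac{P+P'}2+1-PP'=\frac54-\Big(\frac12-P\Big)\Big(\frac12-P'\Big),
\]
which is at most $5/4$ when $P,P'\le1/2$.

\paragraph{The matching algorithm.}
Equality holds above whenever one of the two densities is $1/2$. An algorithm may therefore leave some nodes unused at no loss, provided it never does so at both ends of a probe. We use a semidefinite program to make these choices in a negatively correlated way.

\section{The Construction}\label{sec:construction}

In this section we define the graph shared by all our reductions, and describe its behavior in the yes case.

Fix a small $\eps>0$ such that $1/\eps$ is an integer, and set $\rho:=1-\eps$. Let $\eta\le\eps$ be given by Lemma~\ref{lem:flat} below, and let $\calU$ be an instance from Proposition~\ref{prop:ug}. Write $d_v$ for the degree of $v\in V$. Let $m$ be a multiple of $5/\eps$ that is sufficiently large but polynomial in $|E|$. The constants in $O(\eps)$ terms are absolute.

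\paragraph{Offline nodes.}
For each $v\in V$ and $z\in\cube$ there is a \emph{block} $(v,z)$ of $N_v:=2md_v$ offline nodes. Thus $n=2m|E|2^R$.

\paragraph{Fillers.}
A \emph{filler of type $(v,y)$} is an online node adjacent to all nodes of every block $(v,z)$ with $z$ at Hamming distance at most one from $y$. Its edges have weight $1$ unless we say otherwise.

\paragraph{Probes.}
A \emph{probe} is an online node adjacent to offline nodes $a$ and $b$, which may coincide. The distribution $\calP$ of the pair $(a,b)$ is as follows.
\begin{enumerate}[itemsep=0pt]
\item Draw $u\in U$ with probability proportional to its degree, and draw $z\in\cube$ uniformly.
\item Draw independent uniform edges $e=(u,v)$ and $e'=(u,v')$ at $u$.
\item Draw independent $\rho$-noisy copies $y$ of $z$ and $y'$ of $\bar z$.
\item Draw $a$ uniformly from block $(v,y^{\pi_e})$, and independently draw $b$ uniformly from block $(v',(y')^{\pi_{e'}})$.
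\end{enumerate}
Since $R$ is constant, all probabilities $\calP(a,b)$ can be computed in polynomial time.

For a set $S$ of offline nodes, let $\beta(S):=\Pr[a\in S\text{ and }b\in S]$, and let $f_v(z)$ be the fraction of block $(v,z)$ that lies in $S$. Define
\[
g_u(z):=\E_{e=(u,v)}\big[f_v(z^{\pi_e})\big],\qquad p_u:=T_\rho g_u,\qquad P_S:=p_u(z),\qquad P'_S:=p_u(\bar z).
\]
Here $P_S$ and $P'_S$ are random variables determined by the pair $(u,z)$ of step 1. They have the same distribution, and they are additive over disjoint sets $S$.

\begin{lem}\label{lem:profile}
Each of $a$ and $b$ is a uniformly random offline node. Given $(u,z)$, they are independent and lie in $S$ with probabilities $P_S$ and $P'_S$, respectively. In particular,
\[
|S|=n\cdot\E[P_S]\qquad\text{and}\qquad\beta(S)=\E[P_SP'_S].
\]
\end{lem}
\begin{proof}
The edge $e$ is uniform in $E$, and $y$ is uniform and independent of $e$. So a given node of a block of $v$ is chosen as $a$ with probability $(d_v/|E|)\cdot2^{-R}/N_v=1/n$. The same holds for $b$. The rest follows from steps 2--4.
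\end{proof}

In the yes case, fix a labeling $\ell$ that satisfies a $1-\eta$ fraction of the edges. Let $H$ be the union of the blocks $(v,z)$ with $z_{\ell(v)}=1$, so that $|H|=n/2$. Call two blocks of $v$ \emph{twins} if their points differ exactly in coordinate $\ell(v)$. One of any two twins lies in $H$ and the other does not. If $(v,z)$ and $(v,z')$ are twins, then fillers of types $(v,z)$ and $(v,z')$ are adjacent to both blocks. Consequently, $N_v/2$ fillers of each type $(v,y)$ can be matched exactly onto $H$, or exactly onto its complement.

\begin{lem}\label{lem:yes}
In the yes case, exactly one of $a,b$ lies in $H$ with probability at least $1-3\eps$. Hence every set $S$ satisfies $\beta(S)\le3\eps+2|S\setminus H|/n$.
\end{lem}
\begin{proof}
Both $e$ and $e'$ are satisfied with probability at least $1-2\eta$. Coordinate $\ell(u)$ is flipped in neither noisy copy with probability at least $1-\eps$. When all this happens, $a\in H$ iff $z_{\ell(u)}=1$, and $b\in H$ iff $z_{\ell(u)}=0$. For the second claim, if $a,b\in S$ and exactly one of them lies in $H$, then the other lies in $S\setminus H$. Now use that $a$ and $b$ are uniform.
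\end{proof}

\section{The Flattening Bound}\label{sec:flat}

This section proves the one property of the no case that our reductions use.

\begin{Def}
For $\kappa\in(0,1]$, a set $S$ of offline nodes is \emph{$\kappa$-light} if its nodes can be matched to distinct fillers, using at most $\kappa N_v$ fillers of each type $(v,y)$.
\end{Def}

\begin{lem}[Flattening bound]\label{lem:flat}
There is an $\eta\in(0,\eps]$, depending only on $\eps$, such that if $\val(\calU)\le\eta$, then for every $\kappa\in(0,1]$ and every $\kappa$-light set $S$,
\[
\E\big[(P_S-\kappa)_+\big]\le\eps^2 .
\]
\end{lem}

The bound holds for all light sets at once, so it also applies to sets that an algorithm builds adaptively. For the rest of the section, fix a $\kappa$-light set $S$.

\subsection{Vertices without influential coordinates}

We first express the matching constraint as an inequality for test functions.

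\begin{lem}\label{lem:transport}
For every $u\in U$ and every $h:\cube\to\mathbb R_{\ge0}$,
\[
\langle g_u,h\rangle\le\kappa\cdot\E[h]+\E_z\Big[\max_r|D_rh(z)|\Big].
\]
\end{lem}
\begin{proof}
Fix $v\in V$. Give each node of block $(v,z)$ the charge $h(z)$. The total charge of the nodes of $S$ in blocks of $v$ is $N_v2^R\langle f_v,h\rangle$. A node matched to a filler of type $(v,y)$ has charge at most $h(y)+\max_r|D_rh(y)|$. This bound is nonnegative, and at most $\kappa N_v$ fillers of that type are used. Summing over $y$ and using $\kappa\le1$ gives the claimed inequality with $f_v$ in place of $g_u$.

The right-hand side is unchanged when the coordinates of $h$ are permuted. So the inequality also holds for each function $z\mapsto f_v(z^{\pi_e})$, and hence for their average $g_u$.
\end{proof}

We now take as test function the smoothed excess of $p_u$ over $\kappa$.

\begin{lem}\label{lem:lowinf}
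If $I_r(p_u)\le\tau$ for all $r$, then $\E_z\big[(p_u(z)-\kappa)_+^2\big]\le\big(B\tau^{s/2-1}\big)^{1/s}$.
\end{lem}
\begin{proof}
Let $\varphi:=(p_u-\kappa)_+$ and $h:=T_\rho\varphi\ge0$. Since $p_u\varphi=\kappa\varphi+\varphi^2$ pointwise, Property~\ref{P:basic} gives
\[
\langle g_u,h\rangle=\langle p_u,\varphi\rangle=\kappa\cdot\E[h]+\E[\varphi^2].
\]
The map $x\mapsto(x-\kappa)_+$ is $1$-Lipschitz, so $|D_r\varphi|\le|D_rp_u|$ pointwise. Therefore
\begin{align*}
\E[\varphi^2]&\le\E\Big[\max_r|D_rh|\Big]&&\text{Lemma~\ref{lem:transport}}\\
&\le\Big(\sum_r\|T_\rho D_r\varphi\|_s^s\Big)^{1/s}&&\text{Jensen's inequality and \ref{P:basic}}\\
&\le\Big(\sum_rI_r(p_u)^{s/2}\Big)^{1/s}&&\text{\ref{P:hyper}}\\
&\le\big(B\tau^{s/2-1}\big)^{1/s}.&&\text{\ref{P:total}}\qedhere
\end{align*}
\end{proof}

\subsection{Vertices with influential coordinates}

\begin{lem}\label{lem:decode}
For every $\tau>0$, we have $\Pr_u[\max_rI_r(p_u)>\tau]\le4B\cdot\val(\calU)/\tau^2$.
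\end{lem}
\begin{proof}
Call $u$ \emph{influential} if $I_r(p_u)>\tau$ for some $r$, and label it with such an $r$. For $v\in V$, let $L_v:=\{r:I_r(T_\rho f_v)\ge\tau/2\}$. By Property~\ref{P:total}, $|L_v|\le2B/\tau$. Label $v$ with a uniform element of $L_v$ if this set is nonempty. Label all remaining vertices arbitrarily.

Let $u$ be influential with label $r$. Since $p_u(z)=\E_{e=(u,v)}[T_\rho f_v(z^{\pi_e})]$, convexity gives
\[
\E_{e=(u,v)}\big[I_{\pi_e(r)}(T_\rho f_v)\big]\ge I_r(p_u)>\tau .
\]
These influences are at most $1$, so $\pi_e(r)\in L_v$ for at least a $\tau/2$ fraction of the edges at $u$. Each such edge is satisfied with probability at least $\tau/(2B)$. Hence $\val(\calU)\ge\Pr[u\text{ is influential}]\cdot\tau^2/(4B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Since $s>2$, we can choose $\tau>0$, depending only on $\eps$, with $(B\tau^{s/2-1})^{1/s}\le\eps^4/4$. Set $\eta:=\min\{\eps,\ \eps^2\tau^2/(8B)\}$. By Lemma~\ref{lem:decode}, $u$ is influential with probability at most $\eps^2/2$, and then we use $(P_S-\kappa)_+\le1$. For every other $u$, Lemma~\ref{lem:lowinf} and Cauchy--Schwarz give $\E_z[(p_u(z)-\kappa)_+]\le\eps^2/2$.
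\end{proof}

\section{The Edge-Weighted Reduction}\label{sec:edge}

We now prove Theorem~\ref{thm:main} and the hardness part of Theorem~\ref{thm:tight}. Both instances begin with $N_v/2$ deterministic fillers of each type $(v,y)$, in any order. The set $S$ that an algorithm matches to these fillers is $\frac12$-light, and it is independent of all later arrivals.

\begin{lem}\label{lem:five-fourths}
In the no case, every $\frac12$-light set $S$ satisfies $|S|+n(1-\beta(S))\le(5/4+\eps)n$.
\end{lem}
\begin{proof}
Write $P=P_S$ and $P'=P'_S$. Both $|\frac12-P|$ and $|\frac12-P'|$ are at most $\frac12$, and the product $(\frac12-P)(\frac12-P')$ is negative only if $P$ or $P'$ exceeds $\frac12$. Thus
\begin{align*}
\frac{|S|}n+1-\beta(S)&=\E\Big[\frac54-\Big(\frac12-P\Big)\Big(\frac12-P'\Big)\Big]&&\text{Lemma~\ref{lem:profile}}\\
&\le\frac54+\frac12\,\E\Big[\Big(P-\frac12\Big)_++\Big(P'-\frac12\Big)_+\Big]\\
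&\le\frac54+\eps^2.&&\text{Lemma~\ref{lem:flat}}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:tight}]
After the fillers, one probe arrives. Its neighbors are drawn from $\calP$, and its edges have weight $n$. Then $\opt$ is the maximum of $|S|+n(1-\beta(S))$ over the sets $S$ that can be matched to the fillers.

In the yes case, taking $S=H$ gives $\opt\ge(3/2-3\eps)n$, by Lemma~\ref{lem:yes}. In the no case, $\opt\le(5/4+\eps)n$, by Lemma~\ref{lem:five-fourths}. The ratio tends to $5/6$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the fillers, include one probe for each ordered pair $(a,b)$. It arrives independently with probability $\eps\cdot\calP(a,b)$, and its edges have weight $n/\eps$.

A probe with both neighbors in $S$ cannot be matched. So, given $S$, the probes contribute at most $n(1-\beta(S))$ in expectation. In the no case we again have $\opt\le(5/4+\eps)n$.

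In the yes case, match the fillers onto $H$, and match the first probe to arrive if it has a free neighbor. The arrival probabilities of the probes sum to $\eps$, so a probe that arrives is the first with probability at least $1-\eps$. Hence $\opt\ge n/2+(1-\eps)(1-3\eps)n\ge(3/2-4\eps)n$.
\end{proof}

\section{I.I.D.\ Arrivals and Unweighted Graphs}\label{sec:others}

\subsection{I.I.D.\ arrivals}

With i.i.d.\ arrivals, probes cannot be scheduled after the fillers, and the algorithm can react to the fillers it has seen. We handle both issues by applying the flattening bound separately to short time windows.

\begin{proof}[Proof of Theorem~\ref{thm:others}(a)]
There are $T=3n/5$ arrivals. With probability $\eps/T$, an arrival is a probe drawn from $\calP$, with edges of weight $5n/(3\eps)$. Otherwise it is a filler, whose type is $(v,y)$ with probability $N_v/n$.

Split time into $J:=1/\eps$ equal windows, and let $c:=3\eps/5$. Let $\mathcal G$ be the event that, in every window, the number of fillers of every type $(v,y)$ lies within $(1\pm\eps)cN_v$. For $m$ large enough, Chernoff and union bounds give $\Pr[\mathcal G]\ge1-\eps$.

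\medskip\noindent\emph{The no case.}
Fix any online algorithm. Let $S_j$ be the set of offline nodes that it matches to fillers in the first $j$ windows. Each arrival in window $j+1$ is independent of $S_j$, and a probe with both neighbors in $S_j$ is lost. So the algorithm's expected weight is at most $n\cdot\E[Y]$, where
\[
Y:=\frac{|S_J|}n+\frac{5}{3J}\sum_{j=0}^{J-1}\big(1-\beta(S_j)\big)\le3 .
\]
We show that $Y\le31/15+O(\eps)$ for every outcome in $\mathcal G$. Fix such an outcome. The expectations that follow are over $(u,z)$ only.

Each set $\Delta_i:=S_i\setminus S_{i-1}$ is $(1+\eps)c$-light. So Lemma~\ref{lem:flat} gives $\E[(P_{\Delta_i}-c)_+]\le\eps c+\eps^2\le2\eps^2$. Let
\[
X_j:=\sum_{i\le j}\min(P_{\Delta_i},c),\qquad Q_j:=jc-X_j,
\]
and define $X'_j$ and $Q'_j$ in the same way from $P'$. Then $X_j\le P_{S_j}$ and $\E[P_{S_J}-X_J]\le2\eps$, and likewise for $X'_j$. By Lemma~\ref{lem:profile},
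\begin{equation}\label{eq:iid}
Y\le\frac53+2\eps+\E\bigg[\frac{X_J+X'_J}2-\frac5{3J}\sum_{j=0}^{J-1}X_jX'_j\bigg].
\end{equation}
The sequences $Q_j$ and $Q'_j$ are nonnegative and nondecreasing. Hence
\[
X_jX'_j=(jc-Q_j)(jc-Q'_j)\ge(jc)^2-jc\,(Q_J+Q'_J).
\]
Since $Jc=3/5$, we have $\frac5{3J}\sum_{j<J}jc\le\frac12$ and $\frac5{3J}\sum_{j<J}(jc)^2\ge\frac15-\eps$. The bracket in \eqref{eq:iid} is therefore at most
\[
\frac35-\frac{Q_J+Q'_J}2-\Big(\frac15-\eps\Big)+\frac{Q_J+Q'_J}2=\frac25+\eps .
\]
This proves the bound on $Y$, and so $\opt\le(31/15+O(\eps))n$.

\medskip\noindent\emph{The yes case.}
A filler of type $(v,y)$ considers block $(v,y)$ and its twin. We assign it a node of the one in $H$ if an unassigned node remains there, and a node of the other if not. These assignments ignore probes. We also match the first probe to arrive, if it has a free neighbor. This cancels at most one assignment.

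On $\mathcal G$, each pair of twin blocks receives at most $2(1+\eps)jcN_v$ fillers in the first $j$ windows. This is less than $2N_v$, so every filler is assigned, and the fillers earn $(3/5-O(\eps))n$ in expectation. Moreover, throughout window $j$ the set $S$ of assigned nodes satisfies
\[
\frac{2|S\setminus H|}n\le\big(2(1+\eps)jc-1\big)_+\le\Big(\frac{6j}{5J}-1\Big)_++O(\eps).
\]
By Lemma~\ref{lem:yes}, the same bound holds for $\beta(S)$. At any time, the probability that a probe has already arrived is at most $\eps$. Hence
\[
\frac{\opt}n\ge\frac35+\frac53\bigg(1-\int_0^1\Big(\frac{6x}5-1\Big)_+dx\bigg)-O(\eps)=\frac35+\frac53\cdot\frac{59}{60}-O(\eps)=\frac{403}{180}-O(\eps).
\]
Finally, $\frac{31}{15}\big/\frac{403}{180}=\frac{12}{13}$.
\end{proof}

\subsection{Unweighted graphs}

Without weights, we need linearly many probes, and these compete for the free nodes.

\begin{proof}[Proof of Theorem~\ref{thm:others}(b)]
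Let $\lambda:=2/5$. Start with the fillers of Section~\ref{sec:edge}. Then, for each ordered pair $(a,b)$, include a probe that arrives independently with probability $(\lambda n/2)\cdot\calP(a,b)$. All weights are $1$. Blocks have at least $2m$ nodes, so $\calP(a,b)\le1/(2mn)$, and every probe's arrival probability is at most $\eps$.

Let $S$ be the set matched to the fillers. For $i\notin S$, let $\lambda_i$ be the total arrival probability of the probes that join $i$ to a node of $S$. By Lemma~\ref{lem:profile}, $\lambda_i\le\lambda$, and
\begin{equation}\label{eq:rates}
\sum_{i\notin S}\lambda_i=\frac{\lambda n}2\cdot\Pr[\text{exactly one of $a,b$ lies in $S$}].
\end{equation}
Say that $i$ is \emph{hit} if one of these probes arrives. This has probability between $1-e^{-\lambda_i}$ and $1-e^{-\lambda_i}+\eps$.

\medskip\noindent\emph{The yes case.}
Take $S=H$, and match each node that is hit to the first probe that hits it. We have $1-e^{-\lambda_i}\ge1-e^{-\lambda}-(\lambda-\lambda_i)$. By \eqref{eq:rates} and Lemma~\ref{lem:yes},
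\[
\frac{\opt}n\ge1-\frac{e^{-\lambda}}2-O(\eps)\ge0.6648-O(\eps).
\]

\medskip\noindent\emph{The no case.}
A matched probe either has no neighbor in $S$ or is matched to a node that is hit. The tangent line at $\lambda/2$ gives $1-e^{-x}\le A+Cx$, where $C:=e^{-\lambda/2}$ and $A:=1-(1+\lambda/2)C$. By \eqref{eq:rates} and Lemma~\ref{lem:profile}, the expected size of the matching given $S$ is at most $n\cdot(\E[F(P_S,P'_S)]+\eps)$, where
\[
F(x,y):=\frac{x+y}2+\frac\lambda2(1-x)(1-y)+A\Big(1-\frac{x+y}2\Big)+\frac{\lambda C}2\big(x(1-y)+y(1-x)\big).
\]
Since $A<0.02$ and $C<1$, both partial derivatives of $F$ lie in $[0,1]$ on the unit square. Thus $F(x,y)\le F(\frac12,\frac12)+(x-\frac12)_++(y-\frac12)_+$, and Lemma~\ref{lem:flat} gives
\[
\frac{\opt}n\le F\Big(\frac12,\frac12\Big)+O(\eps)=1-\frac{e^{-\lambda/2}}2+\frac\lambda8+O(\eps)\le0.6407+O(\eps).
\]
The theorem follows, since $0.6407/0.6648<0.964$.
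\end{proof}

\section{A Matching Algorithm for Single-Probe Instances}\label{sec:algo}

In this section we prove the algorithmic part of Theorem~\ref{thm:tight}. The deterministic online nodes may now have arbitrary neighborhoods and nonnegative weights $w_{i,t}$.

Suppose the last node has edges to $a$ and $b$ with weights $w\ge w'$, and the earlier nodes have used the set $S$. It then earns $(w-w')\cdot\mathbf 1[a\notin S]+w'\cdot\mathbf 1[\{a,b\}\not\subseteq S]$. Averaging over its types, its expected reward is $\sum_Kc_K\cdot\mathbf 1[K\not\subseteq S]$, where $K$ ranges over sets of one or two offline nodes and the $c_K\ge0$ are known.

The standard linear relaxation sees only the probability $x_i$ that each offline node is used. The following example shows that it cannot reach $5/6$. It has the same gap as the two-stage relaxation of \cite{PSW25}.

\begin{example}\label{ex:gap}
Take $k$ deterministic online nodes, each with unit-weight edges to two private offline nodes. The last node has edges of weight $wk$ to a uniformly random pair, where $w=1+\sqrt2$. Setting every $x_i=1/2$ gives the relaxation the value $(1+w)k$. Matching $pk$ of the deterministic nodes earns $(p+w(1-p^2/4)+o(1))k\le(w+1/w+o(1))k$. The ratio tends to at most $2\sqrt2-2$.
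\end{example}

We therefore add a variable $q_{ab}$ for the probability that both $a$ and $b$ are used. Write $q_{\{a,b\}}=q_{ab}$ and $q_{\{a\}}=q_{aa}$.
\begin{align*}
\max\quad&\sum_{i,t}w_{i,t}\,y_{i,t}+\sum_Kc_K(1-q_K)\tag{SDP}\\
\text{s.t.}\quad&y\text{ is a fractional matching of the deterministic nodes},\\
&q_{ii}=x_i=\textstyle\sum_ty_{i,t}&&\text{for all }i,\\
&q_{ab}\ge\max(0,\ x_a+x_b-1)&&\text{for all }a,b,\\
&\Sigma:=q-xx^{\top}\succeq0 .
\end{align*}
By Schur complements, this is a semidefinite program. Every matching gives a feasible solution with the correct value, so its optimum is at least $\opt$. We solve it to within a factor $1-\delta$ and round as follows.

\begin{enumerate}[itemsep=0pt]
\item Compute unit vectors $v_i$ with $\langle v_a,v_b\rangle=\Sigma_{ab}/\sqrt{\Sigma_{aa}\Sigma_{bb}}$. If $\Sigma_{ii}=0$, take $v_i$ orthogonal to all the others.
\item Draw two independent standard Gaussian vectors. Set $\xi_i:=1/3$ if $v_i$ has positive inner product with both, and $\xi_i:=1$ otherwise.
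\item Round the fractional matching $(\xi_iy_{i,t})_{i,t}$ using Lemma~\ref{lem:round}, and match the deterministic nodes accordingly.
\item Match the last node to its best free neighbor.
\end{enumerate}

Step 2 is a variant of hyperplane rounding \cite{GW95}. Step 3 is the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan \cite{GKPS06}. Its negative correlation between offline nodes is also used in \cite{PSW25}. We prove the form we need in Appendix~\ref{app:round}.

\begin{lem}\label{lem:round}
A fractional bipartite matching can be rounded in polynomial time to a random matching that preserves the marginal of every edge. Moreover, any two distinct offline nodes are both matched with probability at most the product of their fractional degrees.
\end{lem}

Since $\E[\xi_i]=1-\frac23\cdot\frac14=\frac56$, each edge $(i,t)$ is matched with probability $\frac56y_{i,t}$. The remaining part of the objective is handled by the next lemma.

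\begin{lem}\label{lem:pair}
For distinct offline nodes $a$ and $b$, we have $x_ax_b\cdot\E[\xi_a\xi_b]\le\frac16+\frac56q_{ab}$.
\end{lem}

We first use it to finish the analysis.

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:tight}]
The deterministic nodes earn $\frac56\sum_{i,t}w_{i,t}y_{i,t}$ in expectation. Let $S$ be the set they use. For $K=\{a\}$, we have $\Pr[K\not\subseteq S]=1-\frac56x_a\ge\frac56(1-q_K)$. For $K=\{a,b\}$, Lemmas~\ref{lem:round} and~\ref{lem:pair} give
\[
\Pr[K\not\subseteq S]\ge1-x_ax_b\cdot\E[\xi_a\xi_b]\ge\tfrac56(1-q_K).
\]
So the algorithm earns at least $5/6$ of the value of the solution to (SDP).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Write $q=q_{ab}$, $G=x_ax_b$ and $G'=(1-x_a)(1-x_b)$. If $q\ge G$, the claim follows from $\E[\xi_a\xi_b]\le\E[\xi_a]=5/6$. So assume $q<G$. Then $G>0$, and the constraint $q\ge x_a+x_b-1$ gives $G'\ge G-q>0$. Hence
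\[
r:=\langle v_a,v_b\rangle=-\frac{G-q}{\sqrt{GG'}},\qquad\text{so}\qquad G(1+r)=G-(G-q)\sqrt{G/G'}.
\]
Let $\theta:=\arccos(-r)\in[0,\pi]$. One Gaussian vector has positive inner product with both $v_a$ and $v_b$ with probability $\theta/(2\pi)$. Also $1+r=2\sin^2(\theta/2)\ge2\theta^2/\pi^2$. Therefore
\begin{equation}\label{eq:xi}
\E[\xi_a\xi_b]=1-2\cdot\frac16+\frac49\Big(\frac\theta{2\pi}\Big)^2\le\frac23+\frac{1+r}{18}.
\end{equation}

\noindent\emph{Case 1: $G'\le G$.} Then $G(1+r)\le q$. Since $0\le q<1$, we also have
\[
G\le\frac{(x_a+x_b)^2}4\le\frac{(1+q)^2}4\le\frac14+\frac{3q}4 .
\]
By \eqref{eq:xi}, $G\cdot\E[\xi_a\xi_b]\le\frac16+\frac q2+\frac q{18}\le\frac16+\frac56q$.

\medskip\noindent\emph{Case 2: $G'>G$.} Let $\sigma:=\sqrt G$. Cauchy--Schwarz gives $\sqrt G+\sqrt{G'}\le1$. So $\sigma<1/2$ and $\sigma/(1-\sigma)\le\sqrt{G/G'}\le1$. Hence
\[
G(1+r)\le\frac{\sigma^2(1-2\sigma)}{1-\sigma}+q\le\frac{1-2\sigma}2+q .
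\]
Moreover, $\frac23G=\frac16-\frac16(1-2\sigma)(1+2\sigma)\le\frac16-\frac{1-2\sigma}6$. By \eqref{eq:xi},
\[
G\cdot\E[\xi_a\xi_b]\le\frac16-\frac{1-2\sigma}6+\frac{1-2\sigma}{36}+\frac q{18}\le\frac16+\frac56q.\qedhere
\]
\end{proof}

\appendix
\section*{APPENDIX}

\section{Deferred Proofs of Section~\ref{sec:algo}: Dependent Rounding}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
While some edge is fractional, take a cycle or a maximal path of fractional edges. Add $+\Delta$ and $-\Delta$ alternately along it. Here $\Delta$ has mean zero, and takes the largest or the smallest value that keeps all edges in $[0,1]$. Each step makes an edge integral and preserves all expectations.

Only the endpoints of a path change their fractional degree. By maximality, an endpoint has exactly one fractional edge. Its degree is at most one, so it has no other positive edge. Hence all degrees remain at most one, and the process ends with a matching.

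Now consider the product of the degrees of two offline nodes. If at most one of them is an endpoint, the expected product does not change. If both are, the path has even length, so their degrees change by opposite amounts and the expected product falls by $\E[\Delta^2]$. The product is thus a supermartingale, and its final value indicates whether both nodes are matched.
\end{proof}

\section{Extending to Edge Arrivals}\label{app:edges}

In the edge-arrival model, the edges of a bipartite graph are revealed in a known order. Each has a known weight and is present independently with a known probability. A present edge must be accepted or rejected at once, and the accepted edges must form a matching.

\begin{proof}[Proof of Theorem~\ref{thm:others}(c)]
Take two disjoint copies of the graph between the offline nodes and the fillers of Section~\ref{sec:edge}. All their edges come first, are present with probability one, and have weight $3$. Then, for each pair $(a,b)$, reveal an edge from $a$ in the first copy to $b$ in the second. It is present with probability $\eps\cdot\calP(a,b)$ and has weight $4n/\eps$. The graph is bipartite: one side consists of the offline nodes of the first copy and the fillers of the second.

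In the yes case, match the fillers onto $H$ in the first copy and onto the complement of $H$ in the second. Then accept the first later edge that is present, if its endpoints are free. They are free when $a\notin H$ and $b\in H$. Since $a$ and $b$ have the same distribution, Lemma~\ref{lem:yes} shows that this has probability at least $(1-3\eps)/2$. Hence
\[
\opt\ge3n+2n(1-\eps)(1-3\eps)=(5-O(\eps))n .
\]

In the no case, let $S_1$ and $S_2$ be the sets matched to fillers in the two copies. Both are $\frac12$-light. By Lemma~\ref{lem:profile}, the expected weight given these sets is at most $n\cdot\E[F(P_{S_1},P'_{S_2})]$, where
\[
F(x,y):=3x+3y+4(1-x)(1-y)=4-x-y+4xy .
\]
On $[0,\frac12]^2$ we have $4xy\le x+y$, and so $F\le4$. On the unit square, both partial derivatives of $F$ are at most $3$. Thus $F(x,y)\le4+3(x-\frac12)_++3(y-\frac12)_+$, and Lemma~\ref{lem:flat} gives $\opt\le(4+6\eps^2)n$.
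\end{proof}

\end{document}
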